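# Simultaneously Optimal Gradient Codes for Random and Adversarial Stragglers from Expander Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A gradient code lets a master estimate a sum of $n$ partial gradients from workers that store $d$ data parts each, even though some workers do not respond. If workers straggle independently with probability $p$, the squared error is at least $np^d$. If an adversary chooses $s$ stragglers, it is at least $\lfloor s/d\rfloor$. Repetition codes meet the first bound and expander codes meet the second up to a constant, and Glasgow and Wootters asked whether one code can do well in both models. In this paper we answer this question affirmatively. For every $p<1$ we construct codes with error $(1+o(1))np^d$ against random stragglers, error $O(s/d)$ against any $s\le pn$ stragglers, and no error when $s<d$. The first construction uses scalar coefficients, as in the model in which the question was posed. The second combines the same expander with Reed–Solomon codes, is fully explicit, and is decoded in time linear in $n$.

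## I. Introduction

In synchronous distributed learning, every iteration waits for a sum of partial gradients that are computed by many machines. A few slow machines, called *stragglers*, can therefore delay the entire computation. *Gradient coding* [1] addresses this by replicating the data. The data set is divided into $n$ parts, each of $n$ workers stores $d$ of them, and each worker returns a single coded vector. The number $d$ is called the *load*.

Exact recovery from any $s$ stragglers requires $d\ge s+1$ [1], which is prohibitive when a constant fraction of the workers straggle. Raviv, Tamo, Tandon and Dimakis [2] showed that a constant load suffices for approximate recovery. They assign the data according to an expander graph, and their squared error is $O(s/d)$ for *every* set of $s\le pn$ stragglers. This is optimal up to a constant.

Much smaller errors are possible if each worker straggles independently with probability $p$. The fractional repetition code then has expected error $np^d$, which is optimal [3]. However, an adversary can force this code to lose about $s$ parts, as many as with no replication at all. A system designer must thus decide in advance which kind of stragglers to expect. Glasgow and Wootters [4] asked whether a single code can perform well in both models, and gave a partial answer. Their code has error $np^{d-o(d)}$ in the random model and improves the worst case of repetition by a factor of about two. This leaves a gap of order $d$ from the adversarial optimum.

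We close this gap with two constructions (Table I).

* The first is a *scalar* code, in which every message is a linear combination of whole partial gradients (Theorem 12). It settles the question in the model of [2]–[4]. Its coefficients can be given explicitly. If they are instead drawn at random once, then for constant $d$ the decoder is polynomially well conditioned, for all straggler sets simultaneously.
* The second lets workers mix the coordinates of their gradients, without sending longer messages (Theorem 16). It has the same guarantees, is explicit, and is decoded by solving small local systems.

Both codes output the *exact* sum of all but a few known parts. Both also tolerate any $d-1$ stragglers with no error, which is optimal.

| Code | Random stragglers | $pn$ adversarial stragglers |
|---|---|---|
| Lower bound (Lemma 17) | $p^d$ | $\lfloor pn/d\rfloor/n$ |
| Expander code [2] | $O(1/d)$ | $O(1/d)$ |
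| Fractional repetition [1], [3] | $p^d$ | about $p$ |
| Glasgow–Wootters [4] | $p^{d-o(d)}$ | about $\frac{p}{2(1-p)}$ |
| This paper | $(1+o(1))p^d$ | $O(1/d)$ |

*Table I. Guaranteed squared error divided by $n$, for fixed $p$ and large $d$.*

Our starting point is the spectral estimate of [2]: on an expander, averaging the responses of any large set of workers approximates the all-ones vector. In [2] this average is the output. We use the estimate instead to show that only $O(s/d)$ data parts can be poorly covered, and we recover all other parts exactly. The poorly covered parts are then treated one at a time. Under random straggling they are almost always isolated from each other, and a single responding worker suffices to recover an isolated part.

The constant in our adversarial bound depends on $p$ and is larger than the one in [2]. We do not determine its best possible value.

The rest of the paper proceeds as follows. Section II reviews earlier work. Section III gives the model, together with a data assignment and a decoder that are common to both codes. Section IV collects the required facts about graphs. The scalar code is given in Section V, and the linear-time code in Section VI, which ends with the lower bounds and with consequences for gradient descent.

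## II. Related Work

Gradient coding was introduced in [1], and its approximate variant in [2]. The random model was studied by Charles, Papailiopoulos and Ellenberg [3], who also observed that repetition is fragile against an adversary. Wang, Liu and Shroff [5] determined the order of the load that is needed for a given error in the random model. Their batch raptor code merges data parts into batches and is decoded by peeling.

Codes for the adversarial model were obtained from block designs in [6], and from probabilistic relaxations of designs in [7], [8]. Approximate codes with shorter messages appear in [9]. The guarantees in these works decay polynomially in $d$. The closest work to ours is [4], in which data blocks are the vertices of an expander and workers are its edges. To the best of our knowledge, no earlier code combines error $np^{d-o(d)}$ in the random model with error $o(n)$, as $d$ grows, in the adversarial one.

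Several of our tools are borrowed.

* Exact recovery of a partial sum was studied in [10], and splitting a gradient into sub-vectors is due to Ye and Abbe [11].
* Encoding blocks by an MDS code and spreading the symbols over an expander is the method of Alon, Edmonds and Luby [12].
* Our second decoding stage is one round of peeling, as in [5], [13].
* The relation between matchings and the rank of a generic sparse matrix is classical [14], [15].
* The use of level sets in the appendix follows the treatment of steep vectors in the theory of sparse random matrices [16].

**Remark 1.** One might try to run an expander code on some of the workers and a repetition code on the others. The former must then occupy more than $pn$ workers, or else the adversary silences all of it. This leaves fewer than $(1-p)d$ copies of each part for the latter, and a constant fraction of the exponent is lost. In our codes every copy serves both purposes.

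## III. Framework

We write $[n]=\{1,\dots,n\}$. Vectors are bold lowercase rows, matrices are bold uppercase, and $\mathbf 1$ is the all-ones vector. Throughout, $p\in(0,1)$ is fixed and $q=1-p$.

Let $\mathbf g_1,\dots,\mathbf g_n\in\mathbb R^D$ be the partial gradients of the $n$ data parts. In a code of load $d$, each of the $n$ workers stores at most $d$ parts, and sends one vector in $\mathbb R^D$ that depends linearly on their gradients. The master knows the set $\mathcal S$ of stragglers, and outputs a linear function of the remaining messages. The output thus has the form $\mathbf v=\sum_i\mathbf g_i\mathbf M_i$, and its error is
$$\operatorname{err}(\mathcal S)=\frac1D\sum_{i=1}^n\|\mathbf M_i-\mathbf I\|_F^2 .$$

A code is *scalar* if the workers and the master only form linear combinations of whole vectors. Then $\mathbf M_i=\alpha_i\mathbf I$ and $\operatorname{err}(\mathcal S)=\|\boldsymbol\alpha-\mathbf 1\|_2^2$, which is the error used in [2]–[4].

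In our codes every $\mathbf M_i$ is either $\mathbf I$ or $\mathbf 0$. In the latter case we say that part $i$ is *lost*, and so the error is the number of lost parts.

**Definition 2.** Such a code satisfies the *$(p,C)$-Simultaneous Optimality* ($(p,C)$-SO) condition if the following hold.

* **S1.** If $|\mathcal S|<d$, then no part is lost.
* **S2.** If $|\mathcal S|=s\le pn$, then at most $Cs/d$ parts are lost.
* **S3.** If the workers straggle independently with probability $\pi\le p$, then each part is lost with probability at most $\pi^d+\pi^{3d/2}$.

Lemma 17 shows that S1 is optimal, that S2 is optimal up to a constant, and that S3 is optimal up to the factor $1+\pi^{d/2}$. The code does not depend on $s$ or on $\pi$.

**The assignment.** Let $H$ be a $k$-regular graph on a set $\mathcal V$ of $N$ vertices, and let $\Gamma(\mathcal Z)$ be the set of neighbors of $\mathcal Z\subseteq\mathcal V$. For an integer $m$ that depends only on $p$, put
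$$n=mN,\qquad d=mk .$$
Divide the parts into $N$ *blocks* of size $m$, and the workers into $N$ *clusters* of size $m$, both indexed by $\mathcal V$. Every worker in cluster $c$ stores the blocks in $\Gamma(c)$. Hence every worker stores $d$ parts, and every part is stored by $d$ workers. Let $\mathbf x_v$ be the sum of the partial gradients in block $v$.

Two distinct blocks are *linked* if some cluster stores both. A set of blocks is *connected* if it is connected with respect to links, and its *components* are defined accordingly.

**The decoder.** Both of our codes have the *single-message property*: the message of any worker that stores $v$, together with the vectors $\mathbf x_u$ of its other blocks, determines $\mathbf x_v$. They are decoded as follows, and differ only in Step 1.

> **Algorithm 1 (Two-stage decoding).**
> 1. Determine from $\mathcal S$ a set $\mathcal U\subseteq\mathcal V$ of *deferred* blocks, and compute $\mathbf x_v$ for every $v\notin\mathcal U$.
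> 2. For every $v\in\mathcal U$ that is linked to no other block of $\mathcal U$ and is stored by a non-straggler, compute $\mathbf x_v$ from the message of that worker.
> 3. Return the sum of all computed vectors $\mathbf x_v$.

**Lemma 3.** A block $v$ is lost only if $v\in\mathcal U$ and, in addition, either all $d$ workers that store $v$ straggle, or $v$ is linked to another block of $\mathcal U$.

*Proof.* Let $v\in\mathcal U$, and suppose that neither event occurs. Then some non-straggler stores $v$, and all of its other blocks were computed in Step 1. The single-message property yields $\mathbf x_v$. ∎

## IV. Mathematical Notions

Let $\mathbf A$ be the adjacency matrix of $H$, and let $\lambda$ be its operator norm on the orthogonal complement of $\mathbf 1$.

**Definition 4.** A $k$-regular graph is *admissible* if $\lambda\le2\sqrt k$ and any two distinct vertices have at most two common neighbors.

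Counting paths of length two shows that an admissible graph has $N\ge k(k-1)/2$. Hence
$$n\ge d(k-1)/2. \tag{1}$$

**Example 5.** Let $a,b\equiv1\pmod 4$ be primes such that $b>a^2$ and $a$ is a quadratic residue modulo $b$. Lubotzky, Phillips and Sarnak [17] construct a Cayley graph on $b(b^2-1)/2$ vertices with degree $k=a+1$, with $\lambda\le2\sqrt a$, and with girth at least $2\log_ab>4$. This graph is admissible. For other parameters one may use a random $k$-regular graph, which for fixed $k\ge3$ is admissible with probability tending to one [18]. Admissibility can be verified in polynomial time.

The next lemma is the main estimate of [2]. We include its short proof.

**Lemma 6** ([2, Sec. VI]). Let $\mathcal T\subset\mathcal V$ have size $t<N$, and let $\mathbf a$ be $\frac N{N-t}$ times the indicator vector of $\mathcal V\setminus\mathcal T$. Then
$$\left\|\tfrac1k\mathbf a\mathbf A-\mathbf 1\right\|_2^2\le\frac{\lambda^2}{k^2}\cdot\frac{Nt}{N-t}.$$

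*Proof.* The vector $\mathbf a-\mathbf 1$ is orthogonal to $\mathbf 1$ and has squared norm $Nt/(N-t)$. Moreover, $\frac1k\mathbf a\mathbf A-\mathbf 1=\frac1k(\mathbf a-\mathbf 1)\mathbf A$. ∎

**Corollary 7.** Let $H$ be admissible, let $\epsilon>0$, and let $|\mathcal T|=t\le(1-\epsilon)N$.

* **A.** At most $4t/(\epsilon k)$ vertices have no neighbor outside $\mathcal T$.
* **B.** At most $16t/(\epsilon k)$ vertices have at most $\epsilon k/2$ neighbors outside $\mathcal T$.

*Proof.* The bound of Lemma 6 is at most $4t/(\epsilon k)$. The entry of $\frac1k\mathbf a\mathbf A$ is $0$ at a vertex of the first kind, and at most $1/2$ at a vertex of the second kind. These vertices contribute $1$ and at least $1/4$, respectively, to the left hand side. ∎

In a graph of maximum degree $\Delta$, at most $(e\Delta)^{z}$ connected sets of size $z$ contain a given vertex [19]. Since every block is linked to fewer than $k^2\le d^2$ others, we have the following.

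**Lemma 8.** At most $(ed^2)^z$ connected sets of $z$ blocks contain a given block.

## V. Scalar Codes from Weighted Expander Graphs

In this section $H$ is admissible and $m=\lceil8/q\rceil$. Let $\mathbf B\in\mathbb R^{n\times N}$ be a matrix whose entry $b_{j,v}$ is nonzero exactly when worker $j$ stores block $v$. Worker $j$ sends $\sum_vb_{j,v}\mathbf x_v$. This code is scalar, and it clearly has the single-message property. We first choose the deferred set, and then the coefficients.

For $\mathcal Z\subseteq\mathcal V$, let $w(\mathcal Z)$ be the number of non-stragglers that store at least one block of $\mathcal Z$. Let $\mathcal U$ be a smallest minimizer of
$$\varphi(\mathcal Z)=w(\mathcal Z)-2|\mathcal Z|,$$
and let $\mathcal J$ be the set of non-stragglers that store no block of $\mathcal U$.

The set $\mathcal U$ is found by one minimum cut computation. Join a source to every block with capacity $2$, every block to the non-stragglers that store it with infinite capacity, and every non-straggler to a sink with capacity $1$. The best cut with $\mathcal Z$ on the source side has value $2N+\varphi(\mathcal Z)$.

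We say that a set $\mathcal J'$ of workers and a set $\mathcal C$ of blocks form a *rich pair* if, for every $\mathcal Z\subseteq\mathcal C$, at least $2|\mathcal Z|$ workers of $\mathcal J'$ store some block of $\mathcal Z$.

**Lemma 9.** The set $\mathcal U$ has the following properties.

* **A1.** The pair $(\mathcal J,\mathcal V\setminus\mathcal U)$ is rich.
* **A2.** $w(\mathcal U)\le2|\mathcal U|$.
* **A3.** Every component $\mathcal Z$ of $\mathcal U$ satisfies $w(\mathcal Z)<2|\mathcal Z|$.

*Proof.* For $\mathcal Z\subseteq\mathcal V\setminus\mathcal U$, the number of workers of $\mathcal J$ that store a block of $\mathcal Z$ is $w(\mathcal U\cup\mathcal Z)-w(\mathcal U)$. Hence A1 follows from $\varphi(\mathcal U\cup\mathcal Z)\ge\varphi(\mathcal U)$. Property A2 follows from $\varphi(\mathcal U)\le\varphi(\varnothing)=0$.

No worker stores blocks from two components of $\mathcal U$, so $\varphi(\mathcal U)=\varphi(\mathcal Z)+\varphi(\mathcal U\setminus\mathcal Z)$ for every component $\mathcal Z$. By the minimality of $\mathcal U$ we have $\varphi(\mathcal U\setminus\mathcal Z)>\varphi(\mathcal U)$, which gives A3. ∎

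Let $\mathbf B_{\mathcal J',\mathcal C}$ denote the submatrix with rows $\mathcal J'$ and columns $\mathcal C$.

**Lemma 10.** Either of the following choices makes the columns of $\mathbf B_{\mathcal J',\mathcal C}$ linearly independent for every rich pair $(\mathcal J',\mathcal C)$.

* **(a)** The nonzero entries of $\mathbf B$ are the square roots of distinct primes.
* **(b)** The nonzero entries are independent and uniform in $[1,2]$. Then with probability at least $1-1/n$, all rich pairs and all $\mathbf y\in\mathbb R^{\mathcal C}$ satisfy
$$\|\mathbf B_{\mathcal J',\mathcal C}\,\mathbf y^\top\|_\infty\ge n^{-c\log d}\,\|\mathbf y\|_\infty,$$
where $c$ is an absolute constant.

*Proof.* By Hall's theorem, the blocks of $\mathcal C$ can be matched to distinct workers of $\mathcal J'$ that store them. Consider the square submatrix on these workers. Under (a), its determinant is a nonempty signed sum of square roots of distinct square-free integers. Such square roots are linearly independent over $\mathbb Q$ [20], so the determinant is nonzero. Part (b) is proved in the appendix. ∎

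The messages of $\mathcal J$ involve only blocks outside $\mathcal U$. By A1 and Lemma 10, each such $\mathbf x_v$ is a linear combination of these messages. This is Step 1 of Algorithm 1. It remains to bound $\mathcal U$, and here the expansion is used. We allow somewhat more than $pn$ stragglers, since this is needed in the random model.

**Lemma 11.** Assume that $k\ge8$ and $qd\ge224$, and let $|\mathcal S|=s\le(1-q/2)n$. Then $|\mathcal U|\le32s/(qd)$. Further, every component $\mathcal Z$ of $\mathcal U$ of size $z\ge2$ satisfies
$$m|\Gamma(\mathcal Z)|\ge\frac{3d}2+\frac{qdz}{112}. \tag{2}$$

*Proof.* Exactly $m|\Gamma(\mathcal U)|$ workers store a block of $\mathcal U$. By A2,
$$m|\Gamma(\mathcal U)|\le s+2|\mathcal U|. \tag{3}$$
Since $|\mathcal U|\le N$ and $m\ge8/q$, it follows that $|\Gamma(\mathcal U)|\le(1-q/4)N$.

For any $\mathcal Z\subseteq\mathcal U$ we may therefore apply Corollary 7.A with $\mathcal T=\Gamma(\mathcal Z)$ and $\epsilon=q/4$. No vertex of $\mathcal Z$ has a neighbor outside $\mathcal T$, so $|\mathcal Z|\le16|\Gamma(\mathcal Z)|/(qk)$. Equivalently,
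$$m|\Gamma(\mathcal Z)|\ge qd|\mathcal Z|/16. \tag{4}$$
Taking $\mathcal Z=\mathcal U$ and using (3) gives $s\ge(qd/16-2)|\mathcal U|\ge qd|\mathcal U|/32$, which is the first claim.

If $z\ge2$, then admissibility gives $m|\Gamma(\mathcal Z)|\ge m(2k-2)\ge7d/4$. Adding $6/7$ of this inequality to $1/7$ of (4) proves (2). ∎

**Theorem 12.** For every $p\in(0,1)$ there exists $k_0$ such that, for every admissible graph of degree $k\ge k_0$, the above scalar code satisfies the $(p,288/q^2)$-SO condition. In case (b) of Lemma 10, this holds with probability at least $1-1/n$ over the one-time choice of $\mathbf B$.

*Proof.* Let $k_0$ be large enough for Lemma 11 and for the estimates below.

To prove S2, note that at most $m|\mathcal U|\le32ms/(qd)$ parts are lost, and that $m\le9/q$.

To prove S1, let $s<d$. By (1), Lemma 11 applies. If $\mathcal U$ had a component of size $z\ge2$, then A3 and (2) would give
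$$s>\frac{3d}2+\Big(\frac{qd}{112}-2\Big)z\ge d .$$
Hence no two blocks of $\mathcal U$ are linked. Every block is also stored by a non-straggler, so nothing is lost by Lemma 3.

To prove S3, fix a block $v$ and let $\rho=1-q/2$. By Lemmas 3, 9 and 11, the block is lost only if one of the following events occurs.

1. All $d$ workers that store $v$ straggle.
2. More than $\rho n$ workers straggle.
3. Some connected set $\mathcal Z\ni v$ of size $z\ge2$ satisfies (2) and $w(\mathcal Z)<2z$.

The first event has probability $\pi^d$.

By the Chernoff bound, the second event has probability at most $e^{-nK(\pi)}$, where
$$K(\pi)=\rho\ln\frac\rho\pi+(1-\rho)\ln\frac{1-\rho}{1-\pi}.$$
The ratio $K(\pi)/\ln(1/\pi)$ is continuous and positive on $(0,p]$, and tends to $\rho$ as $\pi\to0$. It is therefore at least some $c_p>0$. By (1), the probability is at most $\pi^{c_pd(k-1)/2}$, which is at most $\frac12\pi^{3d/2}$ for large $k$.

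For the third event, fix $\mathcal Z$, and let $M=m|\Gamma(\mathcal Z)|\le dz$ be the number of workers that store its blocks. By (2), the probability that fewer than $2z$ of them respond is at most
$$\binom M{2z}\pi^{M-2z}\le\Big(\frac{ed}2\Big)^{2z}\pi^{3d/2}\,p^{(qd/112-2)z}.$$
By Lemma 8 and $e^3/4<6$, the third event has probability at most
$$\pi^{3d/2}\sum_{z\ge2}\big(6d^4p^{\,qd/112-2}\big)^z .$$
For large $k$ the expression in parentheses is at most $1/2$, and the bound is then at most $\frac12\pi^{3d/2}$. Adding the three probabilities proves S3. ∎

The least squares decoder of [2]–[4] minimizes the error for every $\mathcal S$, so it inherits these error bounds.

Under choice (b), duality shows that every $\mathbf x_v$ in Step 1 is a combination of messages whose coefficients have $\ell_1$ norm at most $n^{c\log d}$. Rounding the entries of $\mathbf B$ to $O(\log n\log d)$ bits preserves this bound up to a factor of two. We claim no such bound for choice (a).

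## VI. Linear-Time Codes from Reed–Solomon Codes and Expander Graphs

Step 1 of the scalar code solves a linear system with about $N$ unknowns. We now replace it by local interpolations. Let $r=\max\{10,\lceil4/q\rceil\}$, and choose $m$ so that
$$m\ge\max\Big\{20r,\frac{2r}q\Big\},\qquad\binom mr p^{\,m/20-r}\le1,\qquad p^{\,m/10}\le2^{-10}. \tag{5}$$
These inequalities hold for all $m$ that are large in terms of $p$. Let $H$ be admissible with $k\ge20$, and let $h=\lceil k/r\rceil$. We assume that $h$ divides $D$, which is achieved by appending fewer than $h$ zeros to the gradients. A vector in $\mathbb R^D$ is viewed as $h$ *slots* of length $D/h$.

**Construction 13.** Let $\mathbf x_{v,0},\dots,\mathbf x_{v,h-1}$ be the slots of $\mathbf x_v$.

1. Number the neighbors of each $v$ from $1$ to $k$. If $c$ is the $\ell$-th neighbor of $v$, define the *piece*
$$\mathbf f_{v,c}=\sum_{j=0}^{h-1}(\ell/k)^j\,\mathbf x_{v,j}.$$
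2. Cluster $c$ places its $k\le rh$ pieces $\mathbf f_{v,c}$, $v\in\Gamma(c)$, in distinct slots of $r$ vectors $\mathbf z_{c,1},\dots,\mathbf z_{c,r}\in\mathbb R^D$. The remaining slots are zero.
3. The $i$-th worker of cluster $c$, where $i\in[m]$, sends
$$\mathbf y_{c,i}=\sum_{v\in\Gamma(c)}\mathbf x_v+\sum_{j=1}^r(i/m)^j\,\mathbf z_{c,j}.$$

Thus the pieces of a block form a Reed–Solomon codeword, and so do the messages of a cluster. The constant term of the latter is, up to scaling, the message of the expander code of [2].

**Lemma 14.** Construction 13 has the following properties.

* **B1.** Any $r+1$ messages of a cluster determine all of its pieces.
* **B2.** Any $h$ pieces of block $v$ determine $\mathbf x_v$.
* **B3.** The single-message property holds.

*Proof.* Properties B1 and B2 are polynomial interpolation. For B3, subtract from $\mathbf y_{c,i}$ the contributions of all blocks other than $v$. The result agrees with $\mathbf x_v$ in all slots but one, say slot $u$. There it equals $\mathbf x_{v,u}+\beta\mathbf f_{v,c}$, where $\beta>0$ is a power of $i/m$. The coefficient of $\mathbf x_{v,u}$ in this expression is $1+\beta(\ell/k)^u\ge1$, so $\mathbf x_{v,u}$ is determined as well. ∎

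Call a cluster *weak* if at most $r$ of its workers respond. Let $\mathcal U$ be the set of blocks that are stored by fewer than $h$ clusters that are not weak. By B1 and B2, all other blocks can be computed, and this is Step 1 of Algorithm 1.

A weak cluster contains at least $m-r\ge0.95m$ stragglers. A block in $\mathcal U$ has fewer than $k/r\le k/10$ neighbors that are not weak.

**Lemma 15.** Let $u$ and $v$ be distinct blocks. If both belong to $\mathcal U$, then more than $d$ workers straggle. If the workers straggle independently with probability $\pi\le p$, then
$$\Pr[u,v\in\mathcal U]\le2^{-8k}\pi^{3d/2}.$$

*Proof.* If $u,v\in\mathcal U$, then each has more than $0.9k$ weak neighbors, and at most two of them are common. Hence $\Gamma(\{u,v\})$ contains at least $1.8k-2\ge1.7k$ weak clusters. These contain at least $1.7k\cdot0.95m\ge1.6d$ stragglers, which proves the first claim.

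In the random model the clusters are weak independently. By (5), each is weak with probability at most $\binom mr\pi^{m-r}\le\pi^{0.95m}$. A union bound over the subsets of $\Gamma(\{u,v\})$ gives $\Pr[u,v\in\mathcal U]\le4^k\pi^{1.6d}$. Finally, $\pi^{d/10}\le2^{-10k}$ by (5). ∎

**Theorem 16.** For every $p\in(0,1)$ and every admissible graph of degree $k\ge20$, Construction 13 satisfies the $(p,64m/q)$-SO condition. It is decoded in $O(ndD)$ arithmetic operations.

*Proof.* If $|\mathcal S|<d$, then $|\mathcal U|\le1$ by Lemma 15, and every block is stored by a non-straggler. Hence S1 follows from Lemma 3.

To prove S2, let $\mathcal T$ be the set of weak clusters, and let $t=|\mathcal T|\le s/(m-r)$. Since $s\le pmN$ and $r/m\le q/2$, we have
$$t\le\frac{pN}{1-q/2}\le(1-q/2)N .$$
Every block in $\mathcal U$ has fewer than $k/r\le qk/4$ neighbors outside $\mathcal T$. Corollary 7.B with $\epsilon=q/2$ gives $|\mathcal U|\le32t/(qk)$. Since $t\le2s/m$, the number of lost parts is at most
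$$m|\mathcal U|\le\frac{64s}{qk}=\frac{64m}{q}\cdot\frac sd .$$

To prove S3, recall that a block is linked to fewer than $k^2$ others. By Lemmas 3 and 15, it is lost with probability at most $\pi^d+k^22^{-8k}\pi^{3d/2}\le\pi^d+\pi^{3d/2}$.

As for the complexity, interpolation costs $O(r^2D)$ operations per cluster and $O(hD)$ per block. Step 2 costs $O(kD)$ per deferred block. The total is $O(N(r^2+k)D)$, where $r$ depends only on $p$. ∎

Every system solved by this decoder is a Vandermonde system of order at most $d$, or the one-slot correction of B3. Its conditioning is therefore bounded independently of $n$.

### A. Lower bound

The following bounds are known; see [2] for the first, and [3], [4] for the second. We verify that they hold for all codes of Section III, whether scalar or not.

**Lemma 17.** Consider any code of load $d$.

* **A.** For every $s\le n$, some set of $s$ stragglers has error at least $\lfloor s/d\rfloor$. In particular, some $d$ stragglers prevent exact recovery.
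* **B.** If the workers straggle independently with probability $\pi$, then the expected error is at least $n\pi^d$.

*Proof.* If all workers that store part $i$ straggle, then $\mathbf M_i=\mathbf 0$, and this part contributes $1$ to the error. Let $d_i$ be the number of workers that store part $i$, so that $\sum_id_i\le nd$.

The $\lfloor s/d\rfloor$ parts with the smallest $d_i$ are stored by at most $s$ workers altogether, which proves A. By convexity, $\sum_i\pi^{d_i}\ge n\pi^d$, which proves B. ∎

### B. Consequences for gradient descent

Let $\mathbf G$ be the matrix whose rows are $\mathbf g_1,\dots,\mathbf g_n$. By S2, both codes satisfy
$$\Big\|\mathbf v-\sum_i\mathbf g_i\Big\|_2^2\le\frac{Cs}d\,\|\mathbf G\|_{\mathrm{spec}}^2$$
for any $s\le pn$ stragglers. This is the worst-case guarantee of [2], up to the constant.

In the random model, suppose that $d\ge(1+\epsilon)\log n/\log(1/\pi)$. Then S3 and a union bound show that the full gradient is recovered with probability at least $1-2n^{-\epsilon}$.

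For smaller loads, the convergence of stochastic gradient descent is governed by the bias and the variance of $\mathbf v$. We bound both for vertex-transitive graphs, such as the Cayley graphs of Example 5.

**Proposition 18.** Consider Construction 13 on a vertex-transitive admissible graph, and let the workers straggle independently with probability $\pi\le p$. There exists $\mu\le\pi^d+\pi^{3d/2}$ such that
$$\mathbb E\mathbf v=(1-\mu)\sum_i\mathbf g_i,\qquad\mathbb E\|\mathbf v-\mathbb E\mathbf v\|_2^2\le\big(\pi^d+2\pi^{3d/2}\big)\sum_{v\in\mathcal V}\|\mathbf x_v\|_2^2 .$$

*Proof.* Let $\xi_v$ indicate that block $v$ is lost, so that $\mathbf v=\sum_v(1-\xi_v)\mathbf x_v$. Which blocks are lost depends only on $H$ and on the number of stragglers in each cluster. By symmetry, all $\xi_v$ have the same mean $\mu$, which is bounded by S3. This proves the first claim.

For the second, it suffices to bound the norm of the covariance matrix of $(\xi_v)_v$. Its diagonal entries are at most $\mu$. The variable $\xi_v$ depends only on clusters within distance three of $v$ in $H$, so each row has at most $2k^6$ other nonzero entries. Each of them has absolute value at most $\max\{\Pr[u,v\in\mathcal U],\mu^2\}$, which is at most $2^{-8k}\pi^{3d/2}$ by Lemma 15 and (5). The absolute row sums, and hence the norm, are at most $\mu+\pi^{3d/2}$. ∎

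Thus $\mathbf v/(1-\mu)$ is an unbiased gradient estimate, and standard convergence bounds such as [21, Theorem 6.3] apply to it. Its variance decays exponentially in $d$, whereas the variance bound of [2] decays as $1/d$.

## Appendix: Conditioning of the Scalar Code

We prove Lemma 10(b). Let $\mathbf b_j$ be the $j$-th row of $\mathbf B$. Vectors that are indexed by a set of blocks are extended by zeros. For $z\ge1$ define
$$\delta_z=\tfrac12\,(3200d^5)^{-2}\,n^{-4/z}.$$

**Lemma 19.** With probability at least $1-1/n$, the following holds for all $z\ge1$. Let $\mathcal Z\subseteq\mathcal Z'$ be sets of blocks, where $|\mathcal Z|=z$, $|\mathcal Z'|<3z/2$, and $\mathcal Z'$ is connected. Let $\mathcal I$ be a set of $2z$ workers, each of which stores a block of $\mathcal Z$. Then for every $\mathbf y\in\mathbb R^{\mathcal Z'}$ with $|y_v|\ge1$ for all $v\in\mathcal Z$, some $j\in\mathcal I$ satisfies $|\langle\mathbf b_j,\mathbf y\rangle|>\delta_z$.

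*Proof.* Fix $\mathcal Z$, $\mathcal Z'$, $\mathcal I$, and signs $\sigma_v$ for $v\in\mathcal Z$. A violating vector with these signs is a point of the polyhedron
$$\mathcal P=\big\{\mathbf y\in\mathbb R^{\mathcal Z'}:\ \sigma_vy_v\ge1\ \ (v\in\mathcal Z),\quad-\delta_z\le\langle\mathbf b_j,\mathbf y\rangle\le\delta_z\ \ (j\in\mathcal I)\big\}.$$
If $\mathcal P$ is nonempty, then it has a minimal face. Such a face is the solution set of a system that is obtained by turning at most $|\mathcal Z'|$ of the inequalities into equations [22, Theorem 8.4]. There are at most $2^z3^{2z}=18^z$ choices of such a system.

Fix one choice, and condition on the rows $\mathbf b_j$ that appear in it. There are fewer than $3z/2$ of them. If the system is solvable, they determine its minimum-norm solution $\mathbf y^*$. We bound the probability that $\mathbf y^*\in\mathcal P$, and for this we may assume that $|y^*_v|\ge1$ on $\mathcal Z$.

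More than $z/2$ rows of $\mathcal I$ remain, and they are independent of $\mathbf y^*$ and of each other. Each has an entry that is uniform in $[1,2]$ at some block of $\mathcal Z$. It therefore satisfies $|\langle\mathbf b_j,\mathbf y^*\rangle|\le\delta_z$ with probability at most $2\delta_z$. Hence
$$\Pr[\mathbf y^*\in\mathcal P]\le(2\delta_z)^{z/2}=(3200d^5)^{-z}n^{-2}.$$

It remains to count the choices.

* By Lemma 8, there are at most $Nz(ed^2)^{3z/2}$ sets $\mathcal Z'$.
* There are at most $3^{3z/2}$ choices of $\mathcal Z$ and of the signs.
* There are at most $\binom{dz}{2z}\le(ed/2)^{2z}$ sets $\mathcal I$.

Together with the $18^z$ systems, and since $z\le2^z$, this gives at most $N(1600d^5)^z$ choices. The failure probability is thus at most $\sum_{z\ge1}N2^{-z}n^{-2}\le1/n$. ∎

*Proof of Lemma 10(b).* Assume the event of Lemma 19. Let $(\mathcal J',\mathcal C)$ be rich, and let $\mathbf y\in\mathbb R^{\mathcal C}$ satisfy $\|\mathbf y\|_\infty=|y_{v_0}|=1$.

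Put $\tau_0=1$. Given $\tau_t$, let $\mathcal Z_t$ be the component of $v_0$ in $\{v\in\mathcal C:|y_v|\ge\tau_t\}$, let $z_t=|\mathcal Z_t|$, and put
$$\tau_{t+1}=\frac{\tau_t\,\delta_{z_t}}{4d}.$$
The sets $\mathcal Z_t$ are connected and nested. Let $t$ be the first index with $z_{t+1}<3z_t/2$. Then $z_i\ge(3/2)^i$ for all $i\le t$, and hence $t\le\log_{3/2}N$.

Since the pair is rich, $\mathcal J'$ contains $2z_t$ workers that each store a block of $\mathcal Z_t$. Let $\mathbf y'$ be the restriction of $\mathbf y$ to $\mathcal Z_{t+1}$. Lemma 19, applied to $\mathbf y'/\tau_t$, shows that one of these workers $j$ satisfies
$$|\langle\mathbf b_j,\mathbf y'\rangle|>\tau_t\delta_{z_t}.$$
Every block $u\in\mathcal C\setminus\mathcal Z_{t+1}$ that is stored by $j$ is linked to a block of $\mathcal Z_t$. Hence $|y_u|<\tau_{t+1}$, for otherwise $u$ would belong to $\mathcal Z_{t+1}$. These blocks contribute at most $2k\tau_{t+1}\le\tau_t\delta_{z_t}/2$ to $\langle\mathbf b_j,\mathbf y\rangle$ in absolute value. Therefore,
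$$|\langle\mathbf b_j,\mathbf y\rangle|\ge\frac{\tau_t\delta_{z_t}}2\ge\tau_{t+1}=\prod_{i=0}^t\frac{n^{-4/z_i}}{8d\,(3200d^5)^2}\ge n^{-12}\big(8\cdot3200^2\,d^{11}\big)^{-(t+1)},$$
where we used $\sum_{i\le t}1/z_i\le3$. Since $t=O(\log n)$, the right hand side is at least $n^{-c\log d}$ for an absolute constant $c$. ∎
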